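# The worst-case critical exponent and sharp lifespan estimates for semilinear wave equations with scale-invariant damping in inhomogeneous media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study small compactly supported solutions of
$$\rho(x)\Big(\partial_t^2u+\frac{\mu}{1+t}\partial_tu\Big)-\operatorname{div}(\gamma(x)\nabla u)=|u|^p\quad\text{in }\mathbb R^N,\qquad N\ge3,\quad \mu\ge0,$$
where $\rho,\gamma$ are smooth and lie between two positive constants. We determine the exponent above which such solutions are global in every medium, within the Sobolev subcritical range. It equals $1+\frac4{N+\mu-2}$ for $\mu\le N-2$, $1+\frac2\mu$ for $N-2\le\mu\le N$, and $1+\frac2N$ for $\mu\ge N$. In particular, without damping, small data can blow up far above the Strauss exponent, up to the Sobolev exponent. We also find the sharp power of the data size in the shortest possible lifespan. The upper bound comes from an inverse energy cascade along a chain of resonators, and the lower bound from an energy method.

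## 1. Introduction

We consider the initial value problem
$$
\begin{cases}
\rho(x)\big(\partial_t^2u+b(t)\partial_tu\big)-\operatorname{div}(\gamma(x)\nabla u)=|u|^p,& x\in\mathbb R^N,\ t>0,\\
u|_{t=0}=\varepsilon f,\quad \partial_tu|_{t=0}=\varepsilon g,
\end{cases}
\qquad b(t)=\frac\mu{1+t}.
\tag{1.1}
$$
Here $N\ge3$, $\mu\ge0$, $1<p<\frac{N+2}{N-2}$, and $(f,g)\in H^1\times L^2$ has compact support. A *medium* is a pair $\rho,\gamma\in C^\infty(\mathbb R^N)$ with $K_0^{-1}\le\rho,\gamma\le K_0$ for some constant $K_0$.

We use the standard local theory based on local Strichartz estimates [14]. There is a unique maximal solution $u_\varepsilon\in C([0,T);H^1)\cap C^1([0,T);L^2)$ in the Strichartz class. It has finite propagation speed, satisfies the energy identity and depends continuously on the data. Its norm is unbounded if $T=\operatorname{LifeSpan}(u_\varepsilon)$ is finite.

Suppose first that $\rho=\gamma=1$. For effective damping coefficients $b$, the critical exponent is the Fujita exponent $1+\frac2N$, and Ikeda–Sobajima–Wakasugi [10] found the order of the lifespan in terms of $\int b^{-1}dt$. Their lower bound rests on energy estimates and excludes $b=\mu/(1+t)$, for which they point out that wave behavior matters. For $\mu=0$ the threshold is the Strauss exponent $p_S(N)$, the positive root of $(N-1)p^2-(N+1)p-2=0$ (see John [13] and Georgiev–Lindblad–Sogge [8]).

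For $\mu>0$ the conjectured threshold is $\max\{1+\frac2N,p_S(N+\mu)\}$; see D'Abbicco–Lucente–Reissig [6], and Ikeda–Sobajima [9] for blowup. D'Abbicco [3, 4] proved global existence above the Fujita exponent for $\mu\ge N+2$, and for $\mu\ge N$ when $N\le5$. For recent progress in three dimensions see Li–Yin [16].

Results of Fujita type extend to very general operators (Ikeda–Taniguchi–Wakasugi [11]). Global existence above the Strauss exponent uses dispersion, and has been obtained under assumptions such as nontrapping and asymptotic flatness (Wang–Yu [19]). We know of no published example of a medium in which small compactly supported data blow up above the conjectured Euclidean threshold.

Our purpose is to determine what the damping achieves by itself, with no help from the geometry. The answer is expressed through
$$\Gamma=\min\Big\{\frac1{p-1}-\frac\mu2,\ \ \frac2{p-1}-\frac{N+\mu-2}2\Big\}.$$
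The main result is the following upper bound.

**Theorem 1.1.** *Assume that $1+\frac2N<p<\frac{N+2}{N-2}$, $p\notin\{2,4\}$ and $\Gamma>0$. Let $f=0$, and let $g\in C_c^\infty(\{|x|<1\})$ be radial, nonnegative and nonzero. For every $\Gamma_1\in(0,\Gamma)$ there exist a radial medium and a sequence $\varepsilon_i\downarrow0$ such that*
$$\operatorname{LifeSpan}(u_{\varepsilon_i})\le\varepsilon_i^{-1/\Gamma_1}.$$

Since $p$ is Sobolev subcritical, the energy $\varepsilon^2$ is small at frequency one but large at sufficiently low frequencies. We build a medium that carries it there. The medium contains slightly leaky resonators with frequencies satisfying $\omega_k=\ell\omega_{k-1}+\omega_{k-2}$. Through the nonlinearity, mode $k$ passes a sizable part of its energy to mode $k-1$ and excites mode $k-2$, which starts the next step. The leakage switches the steps on and off, and removes what is left behind.

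Several ingredients have well-known ancestors. Chains of resonant interactions were used by Colliander–Keel–Staffilani–Takaoka–Tao [2], and engineered step-by-step energy transfer by Tao [17]. See [1] for inverse cascades related to the Navier–Stokes equations, [18] for chains of triads with Fibonacci frequencies, and [15] for direct cascades caused by trapping. Our resonators are of von Neumann–Wigner type, and defining the coefficient through Prüfer angles is borrowed from constructions of embedded eigenvalues such as [12].

The exponent $\Gamma$ in Theorem 1.1 cannot be improved.

**Theorem 1.2.** *Assume that $1+\frac2N<p<\frac{N+2}{N-2}$. There exist $\varepsilon_0,C>0$, depending on the medium only through $K_0$, such that for $0<\varepsilon\le\varepsilon_0$,*
$$\operatorname{LifeSpan}(u_\varepsilon)\ge\begin{cases}C\varepsilon^{-1/\Gamma}&\text{if }\Gamma>0,\\ \infty&\text{if }\Gamma<0.\end{cases}$$

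For $p\le1+\frac2N$, blowup occurs in every medium (see the Appendix). We therefore obtain the critical exponent of the whole class.

**Corollary 1.3.** *Define $p_*$ as follows:*

- **(i)** *$p_*=1+\frac4{N+\mu-2}$ if $0\le\mu\le N-2$;*
- **(ii)** *$p_*=1+\frac2\mu$ if $N-2\le\mu\le N$;*
- **(iii)** *$p_*=1+\frac2N$ if $\mu\ge N$.*

*If $p_*<p<\frac{N+2}{N-2}$, then in every medium $u_\varepsilon$ is global for all small $\varepsilon$. If $1<p<p_*$ and $p\notin\{2,4\}$, then for some medium and some $f,g\in C_c^\infty$, the solution $u_\varepsilon$ blows up for arbitrarily small values of $\varepsilon$.*

*Remark 1.1.* For every $\mu<N$, the exponent $p_*$ is strictly larger than $\max\{1+\frac2N,p_S(N+\mu)\}$. Thus the damping forces the Fujita exponent in all media if and only if $\mu\ge N$. For the undamped equation in three dimensions, John's exponent $1+\sqrt2$ is replaced by $5$.

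*Remark 1.2.* The medium in Theorem 1.1 depends on $N,p,\mu,\Gamma_1$ and $g$, and $K_0$ is large. We do not claim blowup for every small $\varepsilon$. The case $\Gamma=0$ is not treated. The powers $p=2,4$ are excluded because Lemma 2.4 needs a non-polynomial nonlinearity.

Section 2 contains the linear estimates, a model of the cascade and the construction of the medium. Theorem 1.1 is proved in Section 3 and Theorem 1.2 in Section 4.

## 2. Preliminaries

### 2.1. A basic estimate for the damping term

Put
$$\kappa=\tfrac{\mu(p-1)}2,\qquad c_\mu=\tfrac{\mu(\mu-2)}4,\qquad\bar\mu=\max\{\mu,2\},\qquad a_0=2-\tfrac{(N-2)(p-1)}2>0,$$
and let $\mathcal L=-\rho^{-1}\operatorname{div}\gamma\nabla$ and $\mathcal P(u)=|u|^pu/(p+1)$. From now on we write $t$ in place of $1+t$. Then $U=t^{\mu/2}u$ satisfies
$$\partial_t^2U+\mathcal LU=c_\mu t^{-2}U+t^{-\kappa}\rho^{-1}|U|^p.\tag{2.1}$$

**Lemma 2.1.** *Let $2\le m\le\bar\mu$, $m<N$ and $d=(\bar\mu-m)/2$. Suppose that $V_{tt}+\mathcal LV=c_\mu t^{-2}V$, $V(s)=0$ and $V_t(s)=F$, where $F$ is supported in a ball of radius $O(s)$. Then for $t\ge s$,*
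$$\|V(t)\|_2\le C(t/s)^d\|F\|_{2N/(N+2)},\qquad\|\nabla_{t,x}V(t)\|_2\le C(t/s)^d\|F\|_2 .$$

*Proof.* We use the division into zones of Wirth [20]. Let $y''+\tau^2y=c_\mu t^{-2}y$, $y(s)=0$, $y'(s)=1$. For $\tau t\le1$ this is an integrable perturbation of the Euler equation with exponents $\mu/2$ and $1-\mu/2$. For $\tau t\ge1$ it is an integrable perturbation of the harmonic oscillator. Hence
$$|y'|+(\tau+t^{-1})|y|\le C\min\{t/s,\,1+(\tau s)^{-1}\}^{\bar\mu/2-1}\le C(t/s)^d\big(1+(\tau s)^{1-m/2}\big).\tag{2.2}$$
The heat kernel of $\mathcal L$ is $O(t^{-N/2})$, so $\mathcal L^{-\sigma/2}:L^{2N/(N+2\sigma)}\to L^2$ for $0\le\sigma<N/2$ (see [7]). Apply this with $\sigma=1,\frac m2,\frac m2-1$, together with the spectral theorem and Hölder's inequality on the support of $F$. ∎

### 2.2. A model system for the cascade

Until the end of Section 3 we assume the hypotheses of Theorem 1.1. In particular $\kappa<1$ and $\mu<N$. For $\beta\in(0,1)$ set
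$$\alpha=\frac{N-1}2-\frac{1+\beta(1-\kappa)}{p-1},\qquad\Gamma_2=\frac{(1-\beta)(1-\kappa)}{p-1}.$$
Fix $\beta$ such that $\Gamma_2>\Gamma_1$ and $-1/\max\{2,p\}<\alpha<1/2$. If $p\le\frac N{N-2}$, any small $\beta$ will do. Otherwise take $\beta$ slightly larger than the root of $\alpha=1/2$, at which $\Gamma_2=\Gamma$. We can then fix $q$ and $r=q/p$ with
$$1<r<2<q,\qquad-1/q<\alpha<1/r'.\tag{2.3}$$

Let $\ell$ be a large odd integer, and let $\Lambda$ be the positive root of $\Lambda^2=\ell\Lambda+1$. It is irrational. Put
$$\omega_j=\Lambda^j,\qquad T_j=\omega_j^{-\beta},\qquad\Theta=\Lambda^\beta,$$
so that $\omega_k=\ell\omega_{k-1}+\omega_{k-2}$. The cascade will run from a mode $J$ down to a mode $j_0$.

Let $0\le\chi\le1$ be smooth, supported in $[4/\ell,1]$ and equal to $1$ on $[5/\ell,1/2]$. For $a,b,c\in\mathbb C$ define
$$\Phi(a,b)=|a|^{p-1}a\,(\bar b/|b|)^\ell\,\chi(|b|/|a|),\qquad H(a,b,c)=2\operatorname{Re}\big(\bar c\,\Phi(a,b)\big).$$
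For $z=(z_j)_{j_0\le j\le J}$ and $j_0+2\le k\le J$, the $k$th *triad* is
$$(a,b,c)=(z_k,\ \Lambda^\alpha\ell^{-1/2}z_{k-1},\ \Lambda^{2\alpha}z_{k-2}).\tag{2.4}$$
Let $H_k(z)$ be the value of $H$ on this triad, and let $\varrho_k=|b|/|a|$. The triad is *inactive* if $\varrho_k\notin[4/\ell,1]$. The model system is
$$\dot z_j+z_j/T_j=\mathcal N_j(t,z):=it^{-\kappa}\sum_k\Lambda^{2\alpha(j-k)}T_k^{\kappa-1}\partial_{\bar z_j}H_k(z).$$
If only the $k$th triad acts, then in the time $s=t/T_k$ the system reads
$$a'=-a+is^{-\kappa}\partial_{\bar a}H,\qquad b'=-\frac b\Theta+\frac{is^{-\kappa}}\ell\partial_{\bar b}H,\qquad c'=-\frac c{\Theta^2}+is^{-\kappa}\partial_{\bar c}H.\tag{2.5}$$
Put $\xi_-=\ell^{-1/(p-1)}$ and $\mathcal K=[\xi_-,1]\times[1/\ell,3/\ell]\times[0,\log^2\ell]$. In the next two proofs, $C$ is independent of $\ell$.

**Lemma 2.2.** *Let $\ell$ be large and $(\xi,\varrho,s_0)\in\mathcal K$. Solve (2.5) with $|a|=\xi$, $|b|=\varrho\xi$ and $c=0$ at $s=s_0$. Then $b\neq0$ and*
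$$\xi\ell^{-1}e^{s_0-s}\le|a|\le e^{s_0-s}.$$
*There is a first time $S=S(\xi,\varrho,s_0)$ at which $|c|=2|b|$. It is continuous on $\mathcal K$ and satisfies $s_0+\Theta\log2\le S\le\Theta\log^2\ell$. The output amplitude $\Lambda^{-\alpha}\ell^{1/2}|b(S)|$ is less than $\xi_-/2$ if $\xi=\xi_-$, and greater than $2$ if $\xi=1$.*

*Proof.* By phase invariance we may assume $a,b>0$ initially. The set $\{a,b>0,\ c=i|c|\}$ is forward invariant. On it,
$$(a^2)'=-2a^2-\Pi,\qquad(b^2)'=-\frac{2b^2}\Theta+\Pi,\qquad|c|'=-\frac{|c|}{\Theta^2}+s^{-\kappa}a^p\chi(b/a),$$
where $\Pi=2s^{-\kappa}|c|a^p\chi(b/a)\ge0$. The bounds for $a$ follow, because $b\ge\xi\ell^{-1}e^{s_0-s}$ and $\Pi=0$ once $a\le b$.

We have $(\log(b/a))'\ge1-1/\Theta$, so $\Pi=0$ after the time $s_1=s_0+2\log\ell$. Since $(|c|^2)'=-2|c|^2/\Theta^2+\Pi$, we also have $|c|\le b\,e^{(s-s_0)/\Theta}$. This gives the lower bound for $S$, and in particular $S>s_1$.

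We claim that
$$\xi^p/\log^3\ell\le|c(s_1)|\le C\xi^p.$$
The upper bound follows from $a\le\xi e^{s_0-s}$ and $\kappa<1$. For the lower bound we may assume $|c(s_1)|\le\xi/100$. Then $\int\Pi\le2|c(s_1)|^2$ shows that $a\ge\xi/10$ and $5/\ell\le b/a\le1/2$ on $[s_0+1.8,s_0+2]$. Integrating the equation for $|c|$ over this interval proves the claim.

After $s_1$ the system is linear, and $b(s_1)\le2\xi$. Hence $S$ exists, is continuous, and satisfies $S\le C\Theta\log\ell$. Moreover $|c(S)|\asymp|c(s_1)|$. The output amplitude therefore lies between $C^{-1}\ell^{1/2-\alpha}\xi^p/\log^3\ell$ and $C\ell^{1/2-\alpha}\xi^p$. This proves the last assertion, since $0<\frac12-\alpha<1$. ∎

For functions of time we use the norms
$$\|z\|_j=\|z\|_{L^\infty}+T_j^{-1/q}\|z\|_{L^q},\qquad\|F\|_{j,*}=\inf_{F=F_1+F_2}\big(\|F_1\|_{L^1}+T_j^{1/r'}\|F_2\|_{L^r}\big).$$
Given a continuous function $z(t)$, let $\zeta$ solve $\dot\zeta_j+\zeta_j/T_j=\mathcal N_j(t,z)$, with $\zeta_j(0)=z_j(0)$ for $j\ge J-1$ and $\zeta_j(0)=0$ otherwise. We call $z$ a *$\delta$-solution* on $[0,T]$ if $\|z_j-\zeta_j\|_j\le\delta$ on this interval for all $j$.

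Put $t_J=0$. An index $k$ is *good* if $(|z_k(t_k)|,\varrho_k(t_k),t_k/T_k)\in\mathcal K$. For a good $k\ge j_0+2$ define $t_{k-1}=T_kS$, with $S$ evaluated at this point of $\mathcal K$. If $j_0+1$ is good, put $t_{j_0}=\infty$.

**Lemma 2.3.** *For large $\ell$ there exist $\delta,C_0>0$, independent of $j_0$ and $J$, with the following property. Suppose that $J,\dots,k$ are good and that $z$ is a $\delta$-solution on $[0,T]$, where $T\le t_{k-1}$. Then:*

- **(i)** *$\|z_j\|_j\le C_0$ on $[0,T]$ for all $j$.*
- **(ii)** *If $k\ge j_0+2$ and $T=t_{k-1}$, then $k-1$ is good whenever $|z_{k-1}(t_{k-1})|\in[\xi_-,1]$. This modulus is less than $\xi_-$ if $|z_k(t_k)|=\xi_-$, and greater than $1$ if $|z_k(t_k)|=1$.*
- **(iii)** *If $k=j_0+1$ and $T\ge t_k+T_k$, then $|z_k(t)-z_k(t_k)e^{-(t-t_k)/T_k}|\le\xi_-/10$ on $[t_k,t_k+T_k]$.*

*Proof.* Constants in $O(\cdot)$ may depend on $\ell$, and $\delta$ is chosen after $\ell$. We prove by downward induction that
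$$e^{-\Theta\log^3\ell}\le|z_{k+1}(t_k)|\le2^{-\Theta/2},\qquad|z_j(t_k)|\le\eta:=2^{-\Theta^2/2}\quad(j\ge k+2),\tag{2.6}$$
and that $|z_j|\le2\delta$ on $[0,t_k]$ for $j\le k-2$. Conditions on absent modes are void. Write $\sigma=(t-t_k)/T_k\le\Theta^4$. We use a continuity argument, assuming that the triads $k+2$, $k+1$ and $k-1$ are inactive.

*Low modes.* The triad $k-2$ acts only if $|z_{k-2}|=O(|z_{k-3}|)$. Thus all amplitudes in an active triad of index at most $k-2$ are $O(\sup_{j\le k-3}|z_j|)$. Duhamel's formula from time $0$ gives $\zeta_j=O(\delta^p)$, and hence $|z_j|\le2\delta$, for $j\le k-3$.

*The modes $k,k-1,k-2$.* The vector field in (2.5) is smooth near the orbits of Lemma 2.2, and $s^{-\kappa}$ is locally integrable. By Gronwall's inequality, the triad (2.4) stays within $O(\delta)$ of the orbit that has the same $a,b$ at time $t_k$.

*High modes.* Put
$$y_{k+3}=|\zeta_{k+3}|^2+\Lambda^{2\alpha}\ell^{-1}|\zeta_{k+2}|^2,\qquad y_j=|\zeta_j|^2\quad(j\ge k+4),\qquad y=\max_j y_j.$$
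The nonlinear terms of a triad conserve $|a|^2+|b|^2$, so the triad $k+3$ contributes only $O(\delta)$ to $T_{k+2}\dot y_{k+3}$. The higher triads contain only modes $j\ge k+2$, and $t\ge T_k\log 2$ when they are present. Hence
$$T_{j-1}\dot y_j\le-2y_j+\ell^Cy^{(p+1)/2}+O(\delta).$$
Since $T_k/T_{j-1}\ge\Theta^2$, the function $\ell\eta^2e^{-4\Theta\sigma}$ is a barrier for $y$. Therefore $|z_j|\le\ell^C\eta e^{-2\Theta\sigma}$ for $j\ge k+2$. The mode $k+1$ is forced only by the triad $k+3$. It follows that $|z_{k+1}|$ stays within a factor $2$ of $|z_{k+1}(t_k)|e^{-\Theta\sigma}$.

These estimates give $\varrho_{k+2},\varrho_{k+1}\ge2$ and $\varrho_{k-1}=|c|/(\ell|b|)\le3/\ell$, which closes the continuity argument. At time $t_{k-1}$, Lemma 2.2 gives the next case of (2.6), the relation $\varrho_{k-1}=2/\ell+O(\delta)$, and (ii).

For $k=j_0+1$ the triad $k$ is absent, and we run the same argument up to $\sigma=\Theta^4$. This proves (iii). At that time all amplitudes are at most $\eta$, and a constant barrier keeps them below $2\eta$ afterwards.

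It remains to bound the $L^q$ norms. After a time $O(T_j)$, all amplitudes of index at least $j-2$ are at most $\ell^C\eta$. From then on $T_j|\mathcal N_j|\le\ell^C\eta^{p-1}\sum_{|i-j|\le2}|z_i|$. Young's inequality gives $\max_j\|z_j\|_j\le O(1)+\frac12\max_j\|z_j\|_j$, which is (i). ∎

We now fix $\ell$, $\delta$ and $C_0$. The next lemma produces $\Phi$ from the nonlinearity $|u|^p$. Let
$$\Phi_0(a,b)=\frac1{4\pi^2}\int_{\mathbb T^2}\big|\operatorname{Re}(ae^{-i\upsilon_1}+be^{-i\upsilon_2})\big|^pe^{i(\upsilon_1-\ell\upsilon_2)}\,d\upsilon .$$

**Lemma 2.4.** *The function $\Phi$ is a limit in $C^1_{\rm loc}(\mathbb C^2)$ of finite sums $\sum_in_i\Phi_0(\lambda_ia,b)$ with $n_i\in\mathbb R$ and $\lambda_i>0$.*

*Proof.* The functions $\Phi$ and $\Phi_0$ are $C^1$ and homogeneous of degree $p$, and they transform in the same way under phase rotations. Since $p$ is not an even integer,
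$$|u|^p=c_p\int_0^\infty\Big(\cos\xi u-\sum_{2k<p}\frac{(-1)^k(\xi u)^{2k}}{(2k)!}\Big)\frac{d\xi}{\xi^{1+p}}\qquad\text{with }c_p\ne0.$$
The polynomial does not contribute to $\Phi_0$, because $\ell>p$. As $\ell$ is odd, we obtain in terms of Bessel functions
$$\Phi_0(a,b)=\pm c_p\int_0^\infty J_1(a\xi)J_\ell(b\xi)\xi^{-1-p}d\xi\qquad(a,b>0).$$

By Hankel inversion of order $\ell$,
$$\chi(b)=\pm c_p\int_0^\infty k(\xi)J_\ell(b\xi)\xi^{-1-p}d\xi,$$
where $k$ is $\xi^{\ell+p+2}$ times a Schwartz function. Hankel inversion of order $1$ gives $k(\xi)=\int_0^\infty n(\lambda)J_1(\lambda\xi)\,d\lambda$. Here $n(\lambda)=O((1+\lambda)^{-\ell-1})$, because $k(|\xi|)e^{i\arg\xi}\in W^{\ell+2,1}(\mathbb R^2)$.

Fubini's theorem now gives $\Phi(a,b)=\int_0^\infty n(\lambda)\Phi_0(\lambda a,b)\,d\lambda$. This integral converges in $C^1_{\rm loc}$, since $\int(1+\lambda)^p|n|\,d\lambda<\infty$. Take Riemann sums. ∎

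### 2.3. Construction of the resonators

We describe a radial medium by two positive functions $\psi,h$ of a travel time variable $x>0$. Define the radius $R(x)$ by $R^N/N=\int_0^x\psi^2h$, and put
$$\rho=1/h,\qquad\gamma=\psi^2R'/R^{N-1}.$$
This is a medium if $\psi x^{-(N-1)/2}$ and $h$ are smooth, lie between positive constants, and equal $1$ near $0$. For radial solutions, $w=t^{\mu/2}\psi u$ satisfies
$$w_{tt}+\mathcal Aw=c_\mu t^{-2}w+F[w],\qquad\mathcal A=-\partial_x^2+\frac{\psi''}\psi,\qquad F[w]=ht^{-\kappa}\psi^{1-p}|w|^p.\tag{2.7}$$
We shall always have $\frac12\le\psi x^{-(N-1)/2}\le2$. Lemma 2.1, used with $\rho=\gamma=\psi^2/x^{N-1}$ and $d=0$, then applies to $\mathcal A$ with uniform constants.

For $j\ge0$ put
$$D_j=e^{\sqrt j},\qquad\Delta_j=e^{j^{3/4}},\qquad X_j=\frac{D_j}{\omega_j},\qquad\nu_j=\frac{X_j}{T_j},\qquad A_j=\omega_j^{-\alpha}D_j^{(N-1)/2}.$$
Each of $j,D_j,\Delta_j,\omega_j$ eventually dominates every power of the preceding one, and $\nu_j=\omega_j^{\beta-1}D_j$.

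On the *core* $x\le1/\omega_J$, the pair $(\psi,h)$ is regarded as given, with $\psi=x^{(N-1)/2}$ near both ends. We assume that on the core, $h$, $|x\psi'/\psi|$ and the total variation of $\log(\psi x^{-(N-1)/2})$ are bounded independently of $J$.

**Convention.** We take $j_0$ large, and then $J$ large depending on $j_0$ and on the bounds for the core. Constants $C$ do not depend on $j_0$, $J$ or the core. We write $o(1)$ for a quantity that becomes arbitrarily small in this regime, uniformly in all indices.

Let $E(y)>0$ be a smooth profile which is a multiple of $y^5$ near $0$ and of $y^{-5}$ near $\infty$. It will be fixed in Section 2.4. Put $M_j=X_j\|E\|_{L^2}^2$, and choose $x_j\in[X_jD_j^{-1/2},X_jD_j^{-1/4}]$. By cutting off the logarithmic derivative of $E(x/X_j)$, we obtain a function $E_j$ that equals $E(x/X_j)$ on $[2x_j,Y_j/2]$ and is constant on $(0,x_j]$ and on $[Y_j,\infty)$. The point $Y_j\asymp X_j\nu_j^{-1/10}$ is fixed by
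$$E_j(Y_j)^2=M_j/T_j.$$
The function $m_j=-E_j'/E_j$ satisfies $|m_j|+x|m_j'|\le C/x$.

For a real solution $w=\psi u$ of $\mathcal Aw=\tau^2w$, define the Prüfer variable $\mathbf p=\psi(u'/\tau+iu)=|\mathbf p|e^{i\theta}$. Then $w=\operatorname{Im}\mathbf p$ and
$$(\log|\mathbf p|)'=-\frac{\psi'}\psi\cos2\theta,\qquad\theta'=\tau+\frac{\psi'}\psi\sin2\theta.\tag{2.8}$$
Let $\theta_j$ be the angle of the solution with $\tau=\omega_j$ that is regular at $0$. We define $\psi$ for $x\ge1/\omega_J$ by solving (2.8) for all the $\theta_j$ together with
$$\frac{\psi'}\psi=\frac{N-1}{2x}+2\sum_{j=j_0}^Jm_j\cos2\theta_j.\tag{2.9}$$

Only $O(\log(2+1/x))$ terms of the sum are nonzero at $x$, so $|\psi'/\psi|\le Cx^{-1}\log(2+1/x)$. One integration by parts gives
$$\Big|\int_{x'}^{x''}m_le^{2i(\theta\pm\theta_l)}dx\Big|\le\frac{C\log(2+1/\tilde x)}{|\tau\pm\omega_l|\,\tilde x},\qquad\tilde x=\max\{x',x_l\}.\tag{2.10}$$
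The analogous bounds hold for $\int x^{-1}e^{2i\theta}$ and for $\int m_le^{2i\theta_l}$. Call $l$ *nonresonant* if $|\tau-\omega_l|\ge\omega_l/2$. Since $\sum_{l\ge j_0}lD_l^{-1/2}=o(1)$, we obtain the following facts.

- **(a)** Outside the core, $\psi=x^{(N-1)/2}(1+o(1))$.
- **(b)** On $[1/\tau,\infty)$, the core, the term $\frac{N-1}{2x}$ and the nonresonant terms change $|\mathbf p|$ by at most a factor $C\log^C(2+\tau)$. (Up to $x=\tau^{-1}\log^2(3+\tau)$, estimate $\frac{N-1}{2x}$ in absolute value.) If $\tau\asymp\omega_j$, their contribution to the integrals of (2.8) over subintervals of $[x_j,\infty)$ is $O(j^2D_j^{-1/2})$.

The Volterra equations for $(u,\psi^2u')$, which use only $\psi\asymp x^{(N-1)/2}$, give one more fact.

- **(c)** On $(0,1/\tau]$, every solution satisfies $|w|\le C|\mathbf p(1/\tau)|(\tau x)^{(3-N)/2}$. The regular solution satisfies $|w|\le C|\mathbf p(1/\tau)|(\tau x)^{(N-1)/2}$, and the reverse inequality holds for small $\tau x$.

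Let $\varphi_j$ be the regular solution with $\tau=\omega_j$, positive near $0$ and normalized by $|\mathbf p(X_j)|=E_j(X_j)$. The resonant term in (2.8) is $-2m_j\cos^2\theta_j=-m_j-m_j\cos4\theta_j$. Hence, for some constant $\vartheta_j$,
$$\varphi_j=E_j\big(\sin(\omega_jx+\vartheta_j)+O(j^{-9})\big)\quad(x\ge x_j),\qquad|\mathbf p|=j^{O(1)}E_j(0)\quad(1/\omega_j\le x\le x_j).\tag{2.11}$$
The $j$th *mode* is $\phi_j=\varphi_j1_{[0,Y_j]}$. It satisfies
$$|\phi_j|\le C\sigma_j,\qquad\sigma_j(x):=\min\{x/X_j,(X_j/x)^5\}.$$

Let $G_\tau(x,y)=\overline{G_{-\tau}(x,y)}$ be the kernel of $(\mathcal A-(\tau+i0)^2)^{-1}$. With the convention $\hat w=\int e^{i\tau t}w\,dt$, it is the Fourier transform of the forward fundamental solution of $\partial_t^2+\mathcal A$. The Fourier transform of $\frac2{\omega_jM_j}e^{-t/T_j}\sin(\omega_jt)1_{t>0}$ is
$$L_j(\tau)=\frac1{\omega_jM_j}\Big(\frac1{\omega_j-\tau-i/T_j}+\frac1{\omega_j+\tau+i/T_j}\Big).$$
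Put $d_j=|\tau-\omega_j|+1/T_j$.

**Lemma 2.5.** *For $\tau>0$ and $x,y\le1$,*
$$G_\tau(x,y)=\sum_j\big(L_j(\tau)+\tilde L_j(\tau)\big)\phi_j(x)\phi_j(y)+\sum_jG^j_\tau(x,y)+G^0_\tau(x,y).$$
*Here $\tilde L_j$ and $G^j$ vanish outside the band $|\tau-\omega_j|\le\omega_j/\Delta_j$, and for every $\iota>0$,*
$$|\tilde L_j|\le\frac C{j^2D_jd_j},\qquad|G^j|\le\frac{D_j^C\sqrt{\nu_j}}{d_j}\big(\sigma_j(x)1_{\omega_jy\ge1}+1_{\omega_jx\ge1}\sigma_j(y)\big),\qquad|G^0|\le C_\iota\min\{x,y,\tfrac1\tau\}^{1-\iota}.$$
*If moreover $x\ge Y_j$ and $|\tau-\omega_j|\le j^{-3}/Y_j$, then*
$$G_\tau(x,y)=\frac{E_j(Y_j)\big(-ie^{i(\tau x+\vartheta_j)}+O(j^{-2})\big)}{\omega_jM_j(\omega_j-\tau-i/T_j)}\,\phi_j(y)+O\big(D_j^C\min\{y,1/\omega_j\}\big),\tag{2.12}$$
*where the term $O(j^{-2})$ does not depend on $y$.*

*Proof.* Let $w_0$ be the regular solution and $w_+$ the outgoing one. With the Wronskian $[f,g]=f'g-fg'$,
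$$G_\tau(x,y)=w_0(\min\{x,y\})\,w_+(\max\{x,y\})/[w_0,w_+].$$

*Step 1: outside the bands.* At most one index $j$ is resonant. Estimate its term in absolute value for $x\le j/|\tau-\omega_j|$, and by (2.10) beyond this point. It changes $|\mathbf p|$ by at most a factor $\Delta_j^C$. By (b) and (c), $G_\tau$ obeys the bound claimed for $G^0$.

The part of $L_j\phi_j(x)\phi_j(y)$ outside the $j$th band, and its second fraction inside the band, are $O(\Delta_j\min\{x,y,1/\tau,1/\omega_j\})$. Their sum over $j$ obeys the bound for $G^0$ as well.

*Step 2: two real solutions in a band.* We drop the index $j$ (so $E=E_j$) and write $B$ for any power $D^C$. Put
$$\lambda=\tau-\omega,\qquad Z=\min\{Y,j^{-3}/|\lambda|\}.$$
Then $Z/X$ exceeds every power of $D$. By (b) and (2.10), the amplitudes $|\mathbf p|$ vary by at most a factor $B$ on $[1/\omega,X]$, and by at most $j^C$ on $[Z,\infty)$.

Let $\mathbf p$ be the Prüfer variable of $\varphi$. A second solution $\tilde\varphi$ at frequency $\omega$, with $[\varphi,\tilde\varphi]=\omega$, has the Prüfer variable
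$$(k+i|\mathbf p|^{-2})\mathbf p,\qquad k(x)=2\int_X^x\frac{\psi'}\psi|\mathbf p|^{-2}\sin2\theta .$$
Integration by parts and (2.10) give $k=O(j^{-3}E^{-2})$ on $[X,Y]$. Thus $\tilde\varphi=E^{-1}(\cos\theta+O(j^{-3}))$ there.

Write solutions at frequency $\tau$ as $w=\xi\varphi+\eta\tilde\varphi$, where
$$\xi'=-\lambda_*\tilde\varphi w,\qquad\eta'=\lambda_*\varphi w,\qquad\lambda_*=(\tau^2-\omega^2)/\omega.$$
Let $w_1$ satisfy $\eta(Z)=0$ and $\xi(X)=1$. Let $w_2$ satisfy $(\xi,\eta)=(0,1)$ at $X$. On $[X,Z]$ we have $E\asymp(X/x)^5$ and $|\lambda|x\le j^{-3}$. Picard iteration, backward for $w_1$ and forward for $w_2$, gives
$$w_1:\ \ \xi=1+O(|\lambda|x),\ \ \eta=O(|\lambda|xE^2);\qquad w_2:\ \ \xi=O(j^{-3}E^{-2}),\ \ \eta=1+O(j^{-3}).$$
On $[1/\omega,X]$ the coefficients change by $O(B|\lambda|X)$. Hence $w_1=\varphi+O(B|\lambda|X)$ on $[1/\omega,Z]$, and $[w_1,w_2]=\omega(1+O(j^{-2}))$. Moreover
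$$[\varphi,w_1](1/\omega)=-\omega\lambda_*\int_{1/\omega}^Z\varphi w_1=-\omega\lambda M(1+O(j^{-2})).$$

*Step 3: the Wronskian.* At $x=1/\omega$, the regular solutions at frequencies $\tau$ and $\omega$ have Cauchy data that agree up to a relative error $O(|\lambda|/\omega)$. So we may take
$$w_0=w_1+\eta_0w_2,\qquad\eta_0=\lambda M(1+O(j^{-2})).$$
Write $w_+=w_1+\eta_+w_2$.

If $Z=Y$, then (b) gives $\eta_+=-iE(Y)^2(1+O(j^{-2}))$, and $w_+=E(Y)(-ie^{i(\tau x+\vartheta)}+O(j^{-2}))$ for $x\ge Y$.

If $Z<Y$, then $|\eta_+|$ is the ratio of the amplitudes of $w_1$ and $w_2$ at infinity. Hence $|\eta_+|+E(Y)^2\le j^CE(Z)^2\le j^{-2}|\lambda|X$.

In both cases
$$[w_0,w_+]=(\eta_+-\eta_0)[w_1,w_2]=\omega M(\omega-\tau-i/T)(1+O(j^{-2})).$$

*Step 4: the decomposition.* Let $w_*=w_0$ for $x<1/\omega$ and $w_*=w_+$ for $x\ge1/\omega$. We have $w_+-w_0=(\eta_+-\eta_0)w_2$. For $x\ge1/\omega$ we also have $|w_2|\le B/E(\min\{x,Z\})$ and $|w_+|\le BE(\min\{x,Z\})$. Together with (c), this gives
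$$G_\tau(x,y)=w_*(x)w_*(y)/[w_0,w_+]+O(B\min\{x,y,1/\omega\}).$$
Finally, $E(Z)\le B(Xd_j+\sqrt\nu)$, and therefore
$$|w_*-\phi|\le B\big(Xd_j\min\{1,\omega x\}+\sqrt\nu\,1_{\omega x\ge1}\big).$$
Expanding the product $w_*(x)w_*(y)$ and using $\nu\le Xd_j$ proves all the assertions. ∎

We now translate Lemma 2.5 into estimates in time. Let $I_l=[X_l,X_{l-1})$ for $l\ge1$, and define
$$Q_l(F)=\frac1{A_lD_l}\int_{I_l}\|F(\cdot,y)\|_{l,*}\,dy,\qquad P_l(F)=X_l^{1/r'-\alpha}\int_{I_l}\|F(\cdot,y)\|_{L^r}\,dy,$$
$$w_z=\sum_jA_j\phi_j(x)\operatorname{Re}\big(z_j(t)e^{-i\omega_jt}\big),\qquad\mathcal D_jF=\frac{2i}{\omega_jM_jA_j}\int_0^te^{-(t-s)/T_j+i\omega_js}\langle\phi_j,F(s)\rangle\,ds.$$
By (2.3), the numbers $1-\alpha-\beta/q$, $1+\alpha-\beta/r'$ and $5\pm\alpha$ are positive. Hence there is $c_0>0$ such that
$$\|w_z(\cdot,x)\|_l\le CA_l\sum_j\Lambda^{-c_0|j-l|}\|z_j\|_j\qquad(x\in I_l),\tag{2.13}$$
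$$\|\mathcal D_jF\|_j\le\frac C{A_jD_j}\int\sigma_j(y)\|F(\cdot,y)\|_{j,*}\,dy\le C\sum_l\Lambda^{-c_0|j-l|}Q_l(F).\tag{2.14}$$
The choice of $\alpha$ means that
$$\big(A_lX_l^{-(N-1)/2}\big)^{p-1}=\omega_lT_l^{\kappa-1}.\tag{2.15}$$
Splitting the time axis at $T_l$, we deduce
$$Q_l(F[w])\le C\sup_{x\in I_l}h(x)\big(\|w(\cdot,x)\|_l/A_l\big)^p.\tag{2.16}$$

Fix $c_1>0$ such that $3c_1$ is smaller than each of
$$c_0,\qquad \tfrac1{r'}-\alpha,\qquad \alpha+\tfrac1q,\qquad(1-\beta)\min\big\{1-\kappa,\tfrac1{r'},\tfrac12-\tfrac1{r'},\tfrac12-\tfrac1q\big\}.$$
Then fix $0<\iota\ll c_1$.

**Lemma 2.6.** *Let $F$ be real and supported in $\{x\le t\le1\}$. Suppose that, for all $j$ and $l$,*
$$\|\langle\phi_j,F\rangle\|_{j,*}\le A_jD_j,\qquad Q_l(F)\le X_l^{-\iota},\qquad P_l(F)\le X_l^{c},\qquad\text{where }c\in\{c_1,-\iota\}.$$
*Then the forward solution of $W_{tt}+\mathcal AW=F$ is $w_z+\sum_j\tilde w_j+v$, where $z_j=\mathcal D_jF$ and*
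$$\|\tilde w_j(\cdot,x)\|_j\le Cj^{-1}A_j\sigma_j(x),\qquad\|v(\cdot,x)\|_{L^q}\le Cx^{\alpha+1/q+c-\iota}.$$

*Proof.* The terms $L_j$ in Lemma 2.5 give $w_z$. By the Hausdorff–Young inequality, a multiplier supported in the $j$th band and bounded by $1/d_j$ maps $\|\cdot\|_{j,*}$ to $\|\cdot\|_j$ with norm $O(j)$. Hence the contribution of $\tilde L_j$ has the bound claimed for $\tilde w_j$. So does that of the first half of $G^j$: by the bound on $P_l$, it is at most $A_j\sigma_j(x)\nu_j^{1/2-1/r'}\omega_j^{2\iota}$.

By (2.14), the contribution of the second half of $G^j$ has $L^q$ norm at most
$$\omega_j^{2\iota}\sqrt{\nu_j}\,A_jT_j^{1/q}1_{\omega_jx\ge1}\le\omega_j^{-\alpha-1/q-c_1}1_{\omega_jx\ge1}.$$
We put these terms into $v$.

Finally, apply Hausdorff–Young with the $L^s_\tau$ norm of $G^0$, where $1/s=1/r-1/q$. The contribution of $G^0$ has $L^q$ norm at most
$$C\sum_l\min\{x,X_l\}^{1/r'+1/q-\iota}X_l^{\alpha-1/r'+c}\le Cx^{\alpha+1/q+c-\iota}.\qquad∎$$

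### 2.4. Choice of the weight

**Lemma 2.7.** *One can choose the profile $E$, and a smooth weight $h$ outside the core with positive upper and lower bounds independent of $j_0$ and $J$, so that the following holds. Let $C_2$ be any constant, and let $j_0$ be large depending on $C_2$. If $\|z_j\|_j\le2C_0$ and $\|\dot z_j+z_j/T_j\|_{j,*}\le C_2$ on $[0,T]$ for all $j$, then*
$$\Big\|\mathcal D_jF[w_z]-\int_0^te^{-(t-s)/T_j}\mathcal N_j(s,z)\,ds\Big\|_j\le\frac\delta2\qquad\text{on }[0,T].$$

*Proof.* *Step 1: definitions.* Take an accurate finite sum from Lemma 2.4, and put $\lambda_+=\max_i\lambda_i$. Fix $\vartheta\in\mathbb R$. Since $\ell$ is large, the intermediate value theorem gives for each $i$ a point $(\theta,\theta')\in\mathbb T^2$ with
$$\sin\theta'\ge\tfrac12,\qquad\lambda_+\sin\theta=\lambda_i\sin\theta',\qquad\sin(\theta-\ell\theta'+\vartheta)=\operatorname{sgn}n_i.$$
Let $\mathfrak h_\vartheta\ge0$ be a sum of narrow smooth bumps of one fixed shape, centered at these points, with mean values $|n_i|/\sin^p\theta'$. Write $\langle\cdot\rangle_\theta$ for the mean over $(\theta,\theta')\in\mathbb T^2$. Then
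$$\big\langle\mathfrak h_\vartheta\sin(\theta-\ell\theta'+\vartheta)\,\Phi_0(a\lambda_+\sin\theta,\ b\sin\theta')\big\rangle_\theta\tag{2.17}$$
is as close to $\Phi$ in $C^1_{\rm loc}$ as we wish, uniformly in $\vartheta$.

Next let $\varsigma>0$ be small. Choose $E$ equal to $\lambda_+$, $\ell^{-1/2}$ and $\varsigma$ on the intervals $\Lambda^{-i}[\frac12,3]$ with $i=0,1,2$, respectively. Let $E=\varsigma^2y^5$ for $y\le\Lambda^{-2}/3$, and $E=\varsigma^2y^{-5}$ for $y\ge4$. Take $0\le\chi_0\in C_c^\infty(1,2)$ with $\int\chi_0\,y^{-(N-1)(p-1)/2}dy=\frac12\|E\|_{L^2}^2$. With a constant $h_0>0$ chosen last, put
$$h=h_0+\frac1\varsigma\sum_{k=j_0+2}^J\chi_0\Big(\frac x{X_k}\Big)\mathfrak h_{\vartheta(k)}(\omega_kx+\vartheta_k,\ \omega_{k-1}x+\vartheta_{k-1}),$$
where $\vartheta(k)=\vartheta_{k-2}-\vartheta_k+\ell\vartheta_{k-1}$.

*Step 2: reduction to triads.* We use (2.13), (2.14) and (2.16). The term $h_0$ contributes $O(h_0)$. The core contributes $o(1)$, because $l-J\to\infty$ as $J\to\infty$ for the intervals $I_l$ that meet it.

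On $[X_k,2X_k]$, all modes other than $k,k-1,k-2$ satisfy $|\phi_j|\le C\varsigma^2\sigma_j$, with $C$ independent of $\varsigma$. In the $k$th term of $h$ we may therefore discard these modes, both in $w_z$ and as test functions. The total error is $O(\varsigma)$.

*Step 3: averaging in space.* The flow $(\omega_kx,\omega_{k-1}x)$ has irrational slope $\Lambda$, and $\omega_{k-1}X_k\to\infty$. We use Weyl's equidistribution theorem, (a), (2.11) and (2.15). They show that the $k$th term of $h$ contributes to $\frac{2ie^{i\omega_jt}}{\omega_jM_jA_j}\langle\phi_j,F[w_z]\rangle$ the amount
$$it^{-\kappa}T_k^{\kappa-1}\Big(\Lambda^{2\alpha(j-k)}\partial_{\bar z_j}\tilde H(a,b,c;\omega_kt,\omega_{k-1}t)+o(1)|(a,b,c)|^p\Big).$$
Here $(a,b,c)$ is the triad (2.4), and $\tilde H(a,b,c;\upsilon_1,\upsilon_2)$ equals
$$\frac2\varsigma\Big\langle\mathfrak h_\vartheta\,\mathcal P\Big(\operatorname{Re}\big[a\lambda_+\sin\theta\,e^{-i\upsilon_1}+b\sin\theta'e^{-i\upsilon_2}+\varsigma c\sin(\theta-\ell\theta'+\vartheta)e^{-i(\upsilon_1-\ell\upsilon_2)}\big]\Big)\Big\rangle_\theta .$$

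*Step 4: averaging in time.* We may replace $\tilde H$ by its mean over $\upsilon\in\mathbb T^2$, with an error $o(1)$. To see this, approximate $\nabla\tilde H$ uniformly by its Fejér means in $\upsilon$. Their coefficients are $C^1$ and homogeneous of degree $p$ in $(a,b,c)$. The times $t\le\delta_1T_k$ contribute $O(\delta_1^{1-\kappa})$. For later times, integrate each nonconstant harmonic by parts, using the hypothesis on $\dot z$. This gains a factor $O((\omega_kT_k)^{-1})=o(1)$.

Finally, $\mathcal P$ is odd and $C^2$. So the term of order $\varsigma^{-1}$ in the mean of $\tilde H$ vanishes. As $\varsigma\to0$, the mean converges in $C^1_{\rm loc}$ to twice the real part of $\bar c$ times (2.17), which is close to $H$. Choosing in turn the finite sum, the bumps, $\varsigma$, $h_0$ and $j_0$ proves the lemma. ∎

## 3. Upper bound of lifespan

Call a smooth pair $(\psi,h)$ *admissible* if $\frac12\le\psi x^{-(N-1)/2}\le2$, and if $(\psi,h)=(x^{(N-1)/2},1)$ both for $x\le1$ and for $x\ge R_0$, for some $R_0$. Theorem 1.1 will follow by iterating the next statement.

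**Proposition 3.1.** *There is a constant $K_1$ with the following property. Let $(\psi,h)$ be admissible with radius $R_0$, and let $\varepsilon_0>0$. The pair can be changed on a compact subset of $(R_0,\infty)$, with $K_1^{-1}\le h\le K_1$ there, so that it remains admissible and $\operatorname{LifeSpan}(u_\varepsilon)\le\varepsilon^{-1/\Gamma_1}$ for some $\varepsilon\in(0,\varepsilon_0)$.*

### 3.1. Rescaling and the initial data

The remaining parameters $C_1,\bar t,j_0,h_1,J$ will be chosen in this order. Only $J$ depends on the given pair and on $\varepsilon_0$.

Put $t_*=1/(J\omega_J)$. Shrink $t$ and $x$ by the factor $t_*$, and multiply $u$ by $t_*^{-2/(p-1)}$. This preserves the form of (2.7). For $J\ge2R_0$ the given medium now lies in $x\le1/(2\omega_J)$. We use it as the core, joining $h$ to $h_0$ before $x=1/\omega_J$.

Outside the core we use (2.9) for $x\le2$, and the weight of Lemma 2.7 for $x\le\bar t$, where $\bar t$ is small and $T_{j_0}\ll\bar t$. After that, let $h$ increase to a large constant $h_1$, with $h=h_1$ on $[1,2]$. On $[2,3]$ we return smoothly to $(x^{(N-1)/2},1)$.

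The solution is supported in $x\le t$, and its data are
$$w(t_*)=0,\qquad w_t(t_*)=\varepsilon t_*^{\alpha-1-\Gamma_2}(x/t_*)^{(N-1)/2}g(x/t_*).$$
Let $w_{\rm lin}$ solve (2.7) with these data and without $F[w]$. Put $t_\sharp=\Delta_J/\omega_J$, and let $\chi_1(t)$ be a standard cutoff rising from $0$ to $1$ on $[t_\sharp,2t_\sharp]$. Then $W=w-(1-\chi_1)w_{\rm lin}$ is the forward solution of
$$W_{tt}+\mathcal AW=F+F_*+F_\mu,\qquad F=F[w],\quad F_*=2\chi_1'\partial_tw_{\rm lin}+\chi_1''w_{\rm lin},\quad F_\mu=c_\mu t^{-2}W.\tag{3.1}$$

For $t\ge2t_\sharp$ we have $\mathcal D_jF_*=z_j^0e^{-t/T_j}$, with constants $z_j^0$. Put $z_j^*=(A_jD_j)^{-1}\|\langle\phi_j,F_*\rangle\|_{L^1}$, so that $|z_j^0|\le Cz_j^*$. Since $Y_j>2t_\sharp$, the function $y=\langle\phi_j,w_{\rm lin}\rangle$ solves $y''+\omega_j^2y=c_\mu t^{-2}y$ for $t\le2t_\sharp$. By (2.2), (c) and (2.11),
$$z_j^*\le\varepsilon t_*^{-\Gamma_2}J^CE_j(0)D_j^{-(N+1)/2}(\omega_j/\omega_J)^{\alpha+(N+1-\bar\mu)/2}.\tag{3.2}$$
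The last exponent is positive.

For $j=J-1$ and $j=J$, the function $y$ is a harmonic oscillation on $[t_\sharp,2t_\sharp]$ up to a relative error $o(1)$. Its energy differs from the initial one by a factor $J^{O(1)}$. Since $g\ge0$, it follows for these two indices that $|z_j^0|\asymp z_j^*$, and that (3.2) also holds in the reverse direction with $J^{-C}$ in place of $J^C$.

Recall that $E_j(0)\asymp(x_j/X_j)^5$. Take $x_J=X_JD_J^{-1/3}$, and $x_j=X_jD_j^{-1/2}$ for $j\le J-2$. As $x_{J-1}$ runs through its allowed interval, the ratio $|z_{J-1}^0/z_J^0|$ passes continuously from very small to very large values. Fix $x_{J-1}$ so that $\varrho_J(z^0)=2/\ell$. This completes the definition of the medium.

We consider only those $\varepsilon$ for which $\xi:=|z_J^0|\in[\xi_-,1]$. For them,
$$\varepsilon=t_*^{\Gamma_2}D_J^{O(1)},\qquad z_J^*+z_{J-1}^*\le C,\qquad z_j^*=o(1)\quad(j\le J-2).\tag{3.3}$$
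Apply Lemma 2.1, in the original scale, to the data $g,\Delta g,\Delta^2g,\dots$. By the heat kernel bound, $(1+\mathcal L)^{-k}$ maps $L^2$ to $L^\infty$ for $k>N/4$. We obtain
$$\|w_{\rm lin}(t)\|_{L^2}\le D_J^Ct_*^{\alpha+1/2},\qquad|w_{\rm lin}|+t_*|\partial_tw_{\rm lin}|\le\Delta_J^Ct_*^{\alpha-1}x\quad(t\le2t_\sharp).\tag{3.4}$$
In particular $Q_l(F_*)+P_l(F_*)\le X_l^{-\iota}$.

### 3.2. A priori estimate

Define the mode amplitudes of the solution by $z_j=z_j^0e^{-t/T_j}+\mathcal D_jF$.

**Lemma 3.2.** *There is $C_1$ such that the following holds for small $\bar t$ and large $j_0$. Suppose that $w$ exists up to a time $T\le\bar t$, and that on $[0,T]$, for all $j$ and $l$,*
$$\|z_j\|_j\le2C_0,\qquad Q_l(F)\le2C_1,\qquad P_l(F)\le2X_l^{c_1}.\tag{3.5}$$
*Then $z$ is a $\delta$-solution on $[0,T]$, $Q_l(F)\le C_1$, and $P_l(F)\le X_l^{c_1}$. Moreover*
$$Q_l(F_\mu)\le C/D_l,\qquad P_l(F_\mu)\le CX_l^{-\iota}.\tag{3.6}$$

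*Proof.* Extend $F$ and $F_\mu$ by zero for $t>T$. Only indices $l$ with $X_l\le\bar t$ occur.

*Step 1: the term $F_\mu$.* Let $W_0$ be the forward solution of $\partial_t^2W_0+\mathcal AW_0=F$. Use Lemma 2.6 with $c=c_1$, together with (2.13) and $\alpha>-1/q$. They show that the space-time $L^2$ norm of $W_0$ over $t\in I_k$ is at most $CA_kX_k$.

The difference $V=w-w_{\rm lin}-W_0$ solves $V_{tt}+\mathcal AV=c_\mu t^{-2}(V+W_0)$. By Lemma 2.1 and Hölder's inequality,
$$\|V(t)\|_{L^2}\le C\int_0^t\|W_0(s)\|_{L^2}\frac{ds}s\le CA_kX_k^{1/2}\qquad(t\in I_k).$$
By (3.4), $\chi_1w_{\rm lin}$ satisfies the same bound. So the $L^2$ norm of $W$ over $t\in I_k$ is at most $CA_kX_k$. For $s\in\{1,r\}$, Hölder's inequality gives
$$\int_{I_l}\|F_\mu(\cdot,y)\|_{L^s}\,dy\le CX_l^{1/2}\sum_{k\le l}A_kX_k^{1/s-3/2}\le CA_lX_l^{1/s-1},$$
where we used $\alpha<1/2$. This proves (3.6). By (2.14), $\|\mathcal D_jF_\mu\|_j=o(1)$.

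*Step 2: decomposition of $w$.* Apply Lemma 2.6 with $c=-\iota$ to (3.1). On $\{x\le t\le T\}$ we obtain
$$w=w_z+\tilde w+v,\qquad\|\tilde w(\cdot,x)\|_l\le o(1)A_l\sum_j\Lambda^{-c_0|j-l|}\ \ (x\in I_l),\qquad\|v(\cdot,x)\|_{L^q}\le Cx^{\alpha+1/q-2\iota}.\tag{3.7}$$
Here the terms $\mathcal D_jF_\mu$ have been put into $\tilde w$. We have put into $v$ both $(1-\chi_1)w_{\rm lin}$ and the field generated by the differences $\mathcal D_jF_*-z_j^0e^{-t/T_j}$. These two terms are supported in $t\le2t_\sharp$ and are bounded by $\Delta_J^Ct_*^{\alpha-1}x$.

*Step 3: the source.* Let $x\in I_l$, and use the time $s=t/T_l$, so that $s\ge\nu_l$ on the support of $w$. By (2.15),
$$F[w]\le Ch\,\omega_lA_lT_l^{-1}s^{-\kappa}|w/A_l|^p.$$
The $L^r(ds)$ norm of $|v/A_l|^p$ is at most $C\nu_l^{1/r}X_l^{-2p\iota}$. Hölder's inequality gives the following bounds on $\{x\le t\}$, up to factors $CX_l^{-3p\iota}\sup_{I_l}h$:
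$$Q_l(F[v])\lesssim\nu_l^{\min\{1/r,1-\kappa\}},\qquad P_l(F[v])\lesssim\nu_l^{1-\kappa},\qquad P_l(F[w_z+\tilde w])\lesssim\nu_l^{\min\{1/r',1-\kappa\}}.\tag{3.8}$$
All three quantities are therefore at most $CX_l^{2c_1}$. In the core, the factor $\sup h$ is absorbed by taking $J$ large.

By (2.13) and (2.16), $Q_l(F[w_z+\tilde w])$ is bounded by a constant that does not depend on $C_1$. Choose $C_1$ to be a large multiple of this constant, and then choose $\bar t$ small. This proves the improved bounds for $F$.

*Step 4: comparison with the model.* For every $\delta_1>0$,
$$\big||w|^p-|w_z|^p\big|\le\delta_1|w_z|^p+C_{\delta_1}(|\tilde w|^p+|v|^p).$$
Also $Q_l(F[w_z]1_{t<x})\le C\nu_l^{1-\kappa}$. Thus (2.14), (3.7) and (3.8) give $\|\mathcal D_j(F-F[w_z])\|_j=o(1)$. By (2.14) and (3.5), Lemma 2.7 applies to $z$. Together with (3.3), it shows that $z$ is a $\delta$-solution. ∎

To use Lemma 3.2 in a continuity argument, we need $\sup_lQ_l(F)$ and $\sup_lX_l^{-c_1}P_l(F)$ to be finite and continuous in $T$. In this paragraph constants may depend on the solution. The radial Sobolev inequality gives $|w|\le Cx^{1/2}$, and hence $|F|\le Cx^{a_0-2}|w|$. For the fixed medium, $|G_\tau(x,y)|\le C\min\{x,y\}^{1-\iota}$. Since $a_0>0$, finitely many applications of Plancherel's theorem to (3.1) give $\|w(\cdot,x)\|_{L^2}\le Cx^{1-2\iota}$. By interpolation, $w$ satisfies the bound for $v$ in (3.7). By (3.8), both sequences then tend to zero as $l\to\infty$, uniformly in $T$. This gives the required continuity.

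### 3.3. Proof of Theorem 1.1

*Proof of Proposition 3.1.* We claim that for some $\xi\in[\xi_-,1]$ the rescaled solution does not extend beyond $t=2$. The original lifespan is then at most $2/t_*$. By (3.3) and $\Gamma_2>\Gamma_1$, this proves the proposition for large $J$. Suppose, to the contrary, that all these solutions extend beyond $t=2$.

*Step 1: one solution runs through the whole chain.* The amplitudes $z_j$ depend continuously on $\xi$. Suppose that $k\ge j_0+2$, and that we have an interval of values of $\xi$ on which $J,\dots,k$ are good, $t_k$ is continuous, and $|z_k(t_k)|$ takes all values in $[\xi_-,1]$. This holds for $k=J$.

By Lemma 3.2, Lemma 2.3 (i) and continuity in $T$, the bounds (3.5) hold and $z$ is a $\delta$-solution up to the time $t_{k-1}<\bar t$. This time is continuous in $\xi$. By Lemma 2.3 (ii) and the intermediate value theorem, a subinterval has the same properties for $k-1$.

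We thus find $\xi$ for which all indices down to $j_0+1$ are good. For this solution, (3.5) and (3.6) hold on $[0,\bar t]$.

*Step 2: the last resonator emits a strong wave.* Put $j=j_0+1$, $\omega=\omega_j$ and $T=T_j$. Take $0\le\chi_2\in C_c^\infty(0,1)$ with integral $1$. Let $\chi_3\ge0$ rise from $0$ to $1$ on $[\bar t/2,\bar t]$, fall back to $0$ on $[2.8,3.2]$, and be locally constant elsewhere. Put
$$\Psi(s)=\chi_2\Big(\frac{s-t_j}T\Big)\big(1+\cos(\omega s+\vartheta)\big)\ge0,$$
and write
$$\iint w\,\Psi'(t-x)\chi_3'(t+x)\,dt\,dx=\mathcal I_1+\mathcal I_2,$$
where $\mathcal I_1$ comes from the rising part of $\chi_3$ and $\mathcal I_2$ from the falling part. We show that, for a suitable $\vartheta$,
$$\mathcal I_1\le-T^\alpha.\tag{3.9}$$

In $\mathcal I_1$ we have $w=W$ and $x\ge\bar t/5$. We apply Parseval's identity in $t$ to (3.1). The source satisfies $P_l\le CX_l^{-\iota}$, and $\mathcal D_j(F+F_*+F_\mu)=z_j+o(1)$ for $t\ge t_j$.

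The Fourier transform of the oscillating part of $\Psi'\chi_3'$ is concentrated where $||\tau|-\omega|\lesssim1/T$, with rapid decay. Since $T/Y_j$ exceeds a positive power of $\omega$, only the range of (2.12) matters. The main term of (2.12) is the outgoing wave
$$A_jE_j(Y_j)\operatorname{Re}\big(-ie^{i\vartheta_j}z_j(t-x)e^{-i\omega(t-x)}\big).$$
By Lemma 2.3 (iii), $|\int\chi_2(s)z_j(t_j+Ts)\,ds|\ge\xi_-/4$. Hence, for a suitable $\vartheta$, this wave contributes at most
$$-C^{-1}\omega A_j\sqrt{\nu_j}\,T\le-C^{-1}T^\alpha(\omega T)^{1/2-\alpha}.$$
The term $O(j^{-2})$ in (2.12) gives a relative error $o(1)$. By Hausdorff–Young, the last term of (2.12) contributes at most
$$D_j^C\,\omega T^{1/r'}\sum_l\min\{X_l,1/\omega\}X_l^{\alpha-1/r'-\iota}\le\omega^{2\iota}T^\alpha(\omega T)^{1/r'-\alpha}.$$

The Fourier transform of the non-oscillating part of $\Psi'\chi_3'$ is $O(T(1+|\tau|)(1+T|\tau|)^{-n})$ for every $n$. For this part the bands are negligible, and $G^0$ contributes at most
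$$CT^{-1/r}\sum_l\min\{X_l,T\}^{1-\iota}X_l^{\alpha-1/r'-\iota}\le CT^{\alpha-2\iota}.$$
Since $\alpha<1/r'<1/2$, both errors are negligible for large $j_0$. This proves (3.9).

*Step 3: the wave cannot cross the shell $1\le x\le2$.* On the support of $\Psi(t-x)\chi_3(t+x)$, the coefficients $\psi''/\psi$ and $t^{-2}$ are bounded, and $h\ge h_0$. Hence
$$w_{tt}-w_{xx}\ge C^{-1}h|w|^p-C|w|\ge-C,$$
with constants independent of $j_0$, $h_1$ and $J$. Testing against $\Psi(t-x)\chi_3(t+x)\ge0$ gives
$$4(\mathcal I_1+\mathcal I_2)\ge-CT.$$
As $\alpha<1$, (3.9) yields $\mathcal I_2\ge T^\alpha/2$ for large $j_0$. We now fix $j_0$.

On the square $[1,2]^2$ we have $h=h_1$. Test the equation against $\eta^{2p'}$, where $\eta$ is a fixed cutoff supported in this square and equal to $1$ on the domain of integration of $\mathcal I_2$. Hölder's inequality gives
$$h_1\iint|w|^p\eta^{2p'}\le C\Big(\iint|w|^p\eta^{2p'}\Big)^{1/p}.$$
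Therefore $|\mathcal I_2|\le C\omega h_1^{-1/(p-1)}$. For $h_1$ large, independently of $J$ and of the core, this is a contradiction. ∎

*Proof of Theorem 1.1.* Start from the Euclidean pair, and apply Proposition 3.1 repeatedly with $\varepsilon_0\to0$. At each step take $R_0$ beyond the regions reached by the earlier solutions during their lifespans. By finite propagation speed, later changes do not affect those solutions. The constant $K_1$ is the same at every step, so the limiting pair defines a medium. ∎

## 4. Lower bound of lifespan

*Proof of Theorem 1.2.* We use (2.1) and Lemma 2.1. If $\mu<N$, take $m=\bar\mu$, so that $d=0$. If $\mu\ge N$, then $\Gamma<0$, and we take $m\in[2,N)$ with $m(p-1)>2$. Put $\kappa_1=\kappa-d(p-1)$. Then $\kappa_1=\kappa$ in the first case and $\kappa_1>1$ in the second.

The solution is supported in a ball of radius $O(t)$. The proof of Lemma 2.1 also shows that the linear solution with the same data is $O(\varepsilon t^d)$ in $H^1\times L^2$.

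*Case $p\le\frac N{N-2}$.* Since $p>1+\frac2N$, the Sobolev inequality bounds $|U|^p$ in $L^2\cap L^{2N/(N+2)}$ by $C\|U\|_{H^1}^p$. Hence $M=\sup_{t\le T}t^{-d}\|(U,U_t)\|_{H^1\times L^2}$ satisfies
$$M\le C\varepsilon+CM^p\int_1^Ts^{-\kappa_1}ds.$$
In this case $(p-1)\Gamma=1-\kappa$, and the theorem follows by a continuity argument.

*Case $p>\frac N{N-2}$.* Now $0<a_0<1$ and $(p-1)\Gamma=a_0-\kappa$. The Gagliardo–Nirenberg inequality gives
$$\||U|^p\|_{2N/(N+2)}\le C\|U\|_2^{a_0}\|\nabla U\|_2^{p-a_0},\qquad\int|U|^{p+1}\le C\|U\|_2^{a_0}\|\nabla U\|_2^{p+1-a_0}.$$
Fix $T\ge1$ and $0<\sigma<\min\{1,|a_0-\kappa_1|\}$. Put
$$\lambda(t)=t^{1-\sigma}+t(t/T)^\sigma,\qquad K=\max\{1,T^{a_0-\kappa_1}\}.$$
For $t\le T$ we have
$$\lambda(t)\le2t,\qquad\int_1^ts^{a_0-\kappa_1}ds\le CK\lambda(t),\qquad\int_1^T\lambda(s)s^{-2}ds\le C.$$
Let $M$ be the supremum of $t^{-d}(\|\nabla_{t,x}U\|_2+\|U\|_2/\lambda(t))$ over an interval of existence $[1,T']\subset[1,T]$. Lemma 2.1 yields
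$$t^{-d}\|U(t)\|_2\le C(\varepsilon+KM^p)\lambda(t).\tag{4.1}$$
The energy identity for (2.1) is
$$\frac d{dt}\int\Big(\frac{\rho U_t^2+\gamma|\nabla U|^2}2-t^{-\kappa}\mathcal P(U)\Big)dx=\frac{c_\mu}{t^2}\int\rho UU_t\,dx+\kappa t^{-\kappa-1}\int\mathcal P(U)\,dx.$$
Integrate it, multiply by $t^{-2d}$, and use (4.1). The result is
$$t^{-2d}\|\nabla_{t,x}U\|_2^2\le C\varepsilon^2+C(\varepsilon+KM^p)M.$$
Together with (4.1), this gives $M\le C\varepsilon+CKM^p$. Thus the solution exists up to time $T$ whenever $K\varepsilon^{p-1}$ is small enough. This is the assertion. ∎

## Appendix: Blowup at and below the Fujita exponent

We recall the test function argument of [5, 10], in a form that applies to every medium. Let $p\le1+\frac2N$ and
$$I_0=\int\rho\,(g+(\mu-1)f)\,dx>0,$$
and suppose that $u_\varepsilon$ is global. Let $\eta$ be a cutoff equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. The function $t$ solves the conjugate equation $y''-(\mu y/t)'=0$. Test (1.1) against $t\eta(t/R)^{2p'}$, and apply Hölder's inequality on the support of $u$. For $R\ge2$ this gives
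$$\varepsilon I_0+\iint|u|^pt\,\eta(t/R)^{2p'}\le CR^{\frac{N+2}{p'}-2}\Big(\iint_{t\ge R/2}|u|^pt\,\eta(t/R)^{2p'}\Big)^{1/p}.$$
The exponent of $R$ is nonpositive, so $\iint|u|^pt<\infty$. The right-hand side then tends to zero as $R\to\infty$, which contradicts $I_0>0$.

## References

1. A. Cheskidov, M. Dai, S. Palasek, *Cascade mechanisms for Navier–Stokes blow-up*, arXiv:2609.26790.
2. J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, *Transfer of energy to high frequencies in the cubic defocusing nonlinear Schrödinger equation*, Invent. Math. 181 (2010).
3. M. D'Abbicco, *The threshold of effective damping for semilinear wave equations*, Math. Methods Appl. Sci. 38 (2015).
4. M. D'Abbicco, *The semilinear Euler–Poisson–Darboux equation: a case of wave with critical dissipation*, arXiv:2008.08703.
5. M. D'Abbicco, S. Lucente, *A modified test function method for damped wave equations*, Adv. Nonlinear Stud. 13 (2013).
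6. M. D'Abbicco, S. Lucente, M. Reissig, *A shift in the Strauss exponent for semilinear wave equations with a not effective damping*, J. Differential Equations 259 (2015).
7. E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge University Press, 1989.
8. V. Georgiev, H. Lindblad, C. D. Sogge, *Weighted Strichartz estimates and global existence for semilinear wave equations*, Amer. J. Math. 119 (1997).
9. M. Ikeda, M. Sobajima, *Life-span of solutions to semilinear wave equation with time-dependent critical damping for specially localized initial data*, Math. Ann. 372 (2018).
10. M. Ikeda, M. Sobajima, Y. Wakasugi, *Sharp lifespan estimates of blowup solutions to semilinear wave equations with time-dependent effective damping*, J. Hyperbolic Differ. Equ. 16 (2019).
11. M. Ikeda, K. Taniguchi, Y. Wakasugi, *Global existence and asymptotic behavior for semilinear damped wave equations on measure spaces*, arXiv:2106.10322.
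12. S. Jitomirskaya, W. Liu, *Noncompact complete Riemannian manifolds with dense eigenvalues embedded in the essential spectrum of the Laplacian*, Geom. Funct. Anal. 29 (2019).
13. F. John, *Blow-up of solutions of nonlinear wave equations in three space dimensions*, Manuscripta Math. 28 (1979).
14. L. Kapitanski, *Global and unique weak solutions of nonlinear wave equations*, Math. Res. Lett. 1 (1994).
15. C. Kehle, G. Moschidis, *Weakly turbulent dynamics on Schwarzschild-AdS black hole spacetimes*, arXiv:2604.12118.
16. Q. Li, H. Yin, *Global existence of small data solutions to 3-D semilinear Euler–Poisson–Darboux equations*, arXiv:2607.04575; part II, arXiv:2611.33968.
17. T. Tao, *Finite time blowup for an averaged three-dimensional Navier–Stokes equation*, J. Amer. Math. Soc. 29 (2016).
18. N. Vladimirova, M. Shavit, G. Falkovich, *Fibonacci turbulence*, Phys. Rev. X 11 (2021).
19. C. Wang, X. Yu, *Concerning the Strauss conjecture on asymptotically Euclidean manifolds*, arXiv:1009.0928.
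20. J. Wirth, *Solution representations for a wave equation with weak dissipation*, Math. Methods Appl. Sci. 27 (2004).
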